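# Limits on global existence for planar flows of infinite energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the unforced Navier–Stokes or Euler equations in the plane, with initial data whose energy and vorticity in the disc $B_\rho$ obey
$$\int_{B_\rho}|u_0|^2\,dx=O(\rho^\gamma),\qquad \|\omega_0\|_{L^\infty(B_\rho)}=O(\rho^{2-\gamma/2}),\qquad 2\le\gamma<3 .$$
We prove that a global solution exists if either $O$ is improved to $o$. Without this improvement there are smooth data for which the solution is unique in the corresponding class, and its energy in a fixed disc becomes unbounded in finite time. For $\gamma=2$ and positive viscosity, uniqueness holds in the energy class, with no condition on the vorticity. This gives a negative answer to Basson's question of global existence for planar Navier–Stokes flows of bounded mean energy.

## 1. Introduction

A basic question about incompressible flow in the whole plane is how large the initial data may be at infinity, if the solution is to exist for all time. For an extended fluid the natural hypothesis is that the energy per unit area is bounded,
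$$\sup_{\rho\ge1}\frac1{\rho^2}\int_{B_\rho}|u_0|^2\,dx<\infty ,\tag{1.1}$$
where $B_\rho$ is the disc of radius $\rho$ about the origin. Basson [2] constructed local in time solutions of the Navier–Stokes equations for all such data. He obtained global solutions when the energy in unit discs is uniformly bounded, and left global existence under (1.1) open; see the accounts in [3, 7].

Two later lines of work bear on this question. The first uses the energy alone. Bradshaw, Kukavica & Tsai [3] proved global existence in three dimensions when the energy in $B_\rho$ is $o(\rho^2)$, and anticipated the planar analogue. Fernández-Dalgo & Lemarié-Rieusset [8] proved global existence in the plane for data in $L^2((1+|x|)^{-\alpha}dx)$, $\alpha<2$. The second combines local energy estimates with a bound on the vorticity, as in Zelik [14]. In this way Cobb & Koch [6] obtained global solutions of the Euler equations with bounded vorticity and with energy $O(\rho^\gamma)$ in $B_\rho$, for any $\gamma<3$.

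In this paper both quantities are allowed to grow, and we find the threshold for global existence. Let $2\le\gamma<3$ and $\beta=2-\gamma/2$, and put
$$\mathcal E=\limsup_{\rho\to\infty}\rho^{-\gamma}\int_{B_\rho}|u_0|^2\,dx,\qquad \mathcal W=\limsup_{\rho\to\infty}\rho^{-\beta}\|\omega_0\|_{L^\infty(B_\rho)} .\tag{1.2}$$
If both are finite then, for every viscosity $\nu\ge0$, a solution exists up to the time
$$T_0=c_\gamma\,\mathcal E^{-1/4}\,\mathcal W^{-1/2}.\tag{1.3}$$
It is therefore global if either of them vanishes. In particular (1.1) gives a global solution whenever $\omega_0=o(|x|)$.

Our main result is that this cannot be improved. There are smooth data with $\mathcal E,\mathcal W<\infty$, a radius $r>0$ and times $t_j\uparrow T_*<\infty$ for which
$$\inf_{x\in B_r}|u(x,t_j)|\longrightarrow\infty .\tag{1.4}$$
For $\gamma=2$ the supremum (1.1) can be arbitrarily small, and no solution in Basson's class reaches the time $T_*$.

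Blow-up is known for flows which are linear in $x$, as in Miller [12], where it is driven by a quadratic pressure. Here the pressure is determined from the velocity by the usual singular integral. The singularity is caused by vortex dipoles which start ever farther away and pass the origin at the times $t_j$. Each must be followed for a number of turnover times that tends to infinity with $j$.

We follow the dipoles by the variational principle that a vortex pair of nearly maximal energy stays coherent. For inviscid flow this principle was developed by Burton, Nussenzveig Lopes & Lopes Filho [4] and by Abe & Choi [1], and the distance travelled by a perturbed Lamb dipole was estimated by Choi & Jeong [5]. We need a version valid up to the viscous time scale, and we prove it directly.

Section 2 defines the classes of solutions, proves the bound (1.3), and shows that finite energy flows are stable within these classes. Section 3 contains the estimates on dipoles and the proof of (1.4). The last section discusses the exponents and the questions that remain.

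## 2. Estimates on the energy in large discs

The equations for the velocity $u$ and the pressure $p$ are
$$\partial_tu+\nabla\cdot(u\otimes u)+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u(\cdot,0)=u_0 ,\tag{2.1}$$
for $x\in\mathbb R^2$, and the vorticity is $\omega=\partial_1u_2-\partial_2u_1$. Throughout, $\nu\ge0$ and $\gamma\in[2,3)$ are fixed, $\beta=2-\gamma/2\in(\frac12,1]$, and constants $C$ may depend on $\gamma$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$$E(\rho,t)=\int_{B_\rho}|u(x,t)|^2\,dx .$$
A *weak solution* on $[0,T]$ with constant $K\ge1$ satisfies three conditions.

1. *Growth of the energy.* The field $u$ is weakly continuous from $[0,T]$ to $L^2_{loc}$, and $E(\rho,t)\le K\rho^\gamma$ for $\rho\ge1$.
2. *The equations.* The system (2.1) holds in the sense of distributions.
3. *The pressure.* For each $\rho\ge1$ and $x\in B_{2\rho}$, up to a function of time,
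$$p=\mathcal R_i\mathcal R_j(u_iu_j1_{B_{4\rho}})+\int_{|y|>4\rho}\big(\mathcal K_{ij}(x-y)-\mathcal K_{ij}(-y)\big)\,u_iu_j(y)\,dy .\tag{2.2}$$
Here the $\mathcal R_i$ are the Riesz transforms and $\mathcal K_{ij}=-\frac1{2\pi}\partial_i\partial_j\log|x|$.

The integral in (2.2) converges because $\gamma<3$. This is the pressure given by the Leray projection [7].

We say that the solution is in the class $X_\gamma(T)$ if in addition
$$|\omega(x,t)|\le K\langle x\rangle^\beta .$$
When $\nu>0$ and $\gamma=2$, we say that it is in the class $Y(T)$ if instead
$$\int_0^T\!\!\int_{B_\rho}|\nabla u|^2\,dx\,dt\le K\rho^2\qquad(\rho\ge1).$$
Basson's local solutions lie in $Y(T)$.

We use two classical facts.

* If $\omega_0\in C_c^\infty$ has mean zero, there is a unique global solution which is continuous in time with values in every $H^k$. Its vorticity decays rapidly in $x$, and depends continuously in $L^1$ on $\omega_0\in C^\infty_c$ [11]. We call such solutions *regular*.
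* Suppose that a distributional solution has $u\in L^\infty_tL^2_x$ and $\sqrt\nu\,\nabla u\in L^2_{t,x}$, satisfies the energy inequality, and has the same initial data as a regular solution. Then the two coincide [13].

### 2.1 Local estimates

For a divergence-free field and any $r>0$,
$$|u(x)|\le C\big(r^{-1}\|u\|_{L^2(B_r(x))}+r\|\omega\|_{L^\infty(B_r(x))}\big).$$
Indeed the Biot–Savart field of $\omega1_{B_r(x)}$ is bounded by the second term, and its difference from $u$ is harmonic in $B_r(x)$.

Suppose that $E(\rho)\le a\rho^\gamma$ and $\|\omega\|_{L^\infty(B_\rho)}\le w\rho^\beta$ for all $\rho\ge R$, where $R^\beta\ge a^{1/4}w^{-1/2}$. The choice $r=a^{1/4}w^{-1/2}\rho^{1-\beta}\le\rho$ gives
$$\|u\|_{L^\infty(B_\rho)}\le Ca^{1/4}w^{1/2}\rho\qquad(\rho\ge R).\tag{2.3}$$

Conversely, linear growth of the velocity controls the vorticity. Put $h=(R^2+|x|^2)^{1/2}$, so that $|\nabla h^\beta|\le h^{\beta-1}$ and $\Delta h^\beta\le2R^{-2}h^\beta$. If a regular solution satisfies $|u|\le\Lambda h$ on $[0,t]$, the maximum principle for the vorticity equation gives
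$$\|h^{-\beta}\omega(t)\|_{L^\infty}\le e^{(\Lambda+2\nu R^{-2})t}\,\|h^{-\beta}\omega_0\|_{L^\infty}.\tag{2.4}$$

Let $\chi_\rho=\chi(\cdot/\rho)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $B_1$, and $\chi$ is supported in $B_2$.

**Lemma 2.1.** *A solution in either class satisfies, for $s\le t$ and $\rho\ge1$,*
$$\int\chi_\rho|u(t)|^2+2\nu\int_s^t\!\!\int\chi_\rho|\nabla u|^2=\int\chi_\rho|u(s)|^2+\int_s^tJ_\rho ,\tag{2.5}$$
*where*
$$|J_\rho|\le \frac{C\nu}{\rho^{2}}E(2\rho)+\frac C\rho\|u\|_{L^2(B_{2\rho}\setminus B_\rho)}\|u\|^2_{L^4(B_{4\rho})}+\frac C{\rho^{2}}E(2\rho)^{1/2}\sum_{k\ge3}8^{-k}E(2^k\rho).\tag{2.6}$$

*Proof.* In both classes $u\in L^\infty_tL^2_{loc}\cap L^2_tH^1_{loc}$, and hence $u\in L^4_tL^4_{loc}$. It follows that $p\in L^2_tL^2_{loc}$ and $\partial_tu\in L^2_tH^{-1}_{loc}$. We may therefore test the equation with $\chi_\rho u$. This gives (2.5) with
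$$J_\rho=\int\Big(\nu|u|^2\Delta\chi_\rho+(|u|^2+2p)\,u\cdot\nabla\chi_\rho\Big)dx .$$
A function of time added to $p$ does not contribute. The first term of (2.2) has $L^2$ norm at most $C\|u\|_{L^4(B_{4\rho})}^2$. The kernel in the second term is bounded by $C\rho|y|^{-3}$, so that term is at most $C\rho^{-2}\sum_{k\ge3}8^{-k}E(2^k\rho)$. Finally $\int|u||\nabla\chi_\rho|\le CE(2\rho)^{1/2}$. ∎

By (2.3) and Lemma 2.1, $X_2(T)\subset Y(T)$ when $\nu>0$.

**Lemma 2.2.** *Every sequence of solutions in one of the two classes, with a common constant $K$, has a subsequence converging to a solution in that class. The convergence holds in $L^2(0,T;L^2_{loc})$, and weakly in $L^2_{loc}$ at each time. In $X_\gamma(T)$ it is also locally uniform on $\mathbb R^2\times[0,T]$.*

*Proof.* The bounds on $u$ and $\partial_tu$ in the preceding proof are uniform, so the Aubin–Lions lemma applies. In $X_\gamma(T)$ there is also a uniform bound in $L^\infty_tW^{1,4}_{loc}$, which gives locally uniform convergence. The region $|y|>R$ contributes $O(R^{\gamma-3})$ to (2.2), uniformly along the sequence, so (2.2) passes to the limit. The bounds defining the class do so by lower semicontinuity. ∎

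### 2.2 Bounds on the time of existence

**Theorem 2.3.** *There is a constant $c_\gamma>0$, independent of $\nu$, with the following property. Let $u_0$ be divergence-free with $\mathcal E,\mathcal W<\infty$, and define $T_0\in(0,\infty]$ by (1.3). Then (2.1) has a solution on $[0,T_0)$ which belongs to $X_\gamma(T)$ for every $T<T_0$. In particular there is a global solution if $\mathcal E=0$ or $\mathcal W=0$.*

*Proof.* Write $u_0=\nabla^\perp\psi$, and let $\psi_n$ be the mean of $\psi$ over $B_{2n}$. Let $u^n$ be the regular solution whose initial value is $\nabla^\perp(\chi_n(\psi-\psi_n))$, mollified at scale $1/n$.

Fix $a>\mathcal E$ and $w>\mathcal W$, and put $\lambda=a^{1/4}w^{1/2}$. Take $R\ge1$ so large that the hypotheses of (2.3) hold for $u_0$ and that $\nu R^{-2}\le\lambda$. The condition $R^\beta\ge a^{1/4}w^{-1/2}$ can be written in either of the forms
$$\lambda\le wR^\beta,\qquad a^{1/2}R^{-\beta}\le\lambda .$$
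Let $n\ge R$. By (2.3), the terms of the initial vorticity which contain derivatives of $\chi_n$ are at most $C\lambda$. The corresponding term of the velocity is supported in $B_{2n}\setminus B_n$, and is controlled in $L^2$ by the Poincaré inequality on $B_{2n}$. Hence, with an absolute constant $C_0$,
$$E^n(\rho,0)\le C_0a\rho^\gamma\quad(\rho\ge R),\qquad |\omega^n(x,0)|\le C_0w\,h^\beta .$$

Consider the maximal time interval on which $u^n$ stays in the set
$$E^n(\rho,t)\le16C_0a\rho^\gamma\quad(\rho\ge R),\qquad|\omega^n(x,t)|\le2C_0w\,h^\beta .\tag{2.7}$$
On this interval (2.3) gives $|u^n|\le C\lambda h$. Then (2.6) gives, for $\rho\ge R$,
$$|J_\rho|\le C(\nu R^{-2}+\lambda+a^{1/2}R^{-\beta})\,a\rho^\gamma\le C\lambda a\rho^\gamma .$$
From (2.5) and (2.4) we obtain
$$E^n(\rho,t)\le(8C_0+C\lambda t)\,a\rho^\gamma,\qquad|\omega^n|\le C_0e^{C\lambda t}\,w\,h^\beta .$$
For a suitable $c_\gamma$, these bounds are strictly better than (2.7) when $t\le c_\gamma/\lambda$. By continuity (2.7) holds on all of $[0,c_\gamma/\lambda]$.

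The sequence $u^n$ does not depend on $a$ or $w$. Let $a\downarrow\mathcal E$ and $w\downarrow\mathcal W$, and apply Lemma 2.2 along a diagonal subsequence. ∎

### 2.3 Stability of finite energy flows

The next result says that, within either class, remote changes of the data have little effect on a regular solution.

**Proposition 2.4.** *Let $U$ be a regular solution, and let $T,K,\varepsilon$ be given. There is $\delta>0$ such that every solution $u$ in $X_\gamma(T)$ or $Y(T)$, with constant $K$ and with $\|u(0)-U(0)\|_{L^2(B_{1/\delta})}\le\delta$, satisfies*
$$\|u-U\|_{L^2(B_{1/\varepsilon}\times(0,T))}\le\varepsilon .$$
*In the class $X_\gamma(T)$ the same conclusion holds in the supremum norm.*

*Proof.* By Lemma 2.2 it suffices to show that $u(0)=U(0)$ implies $u=U$. In both classes
$$\rho^{-1}\|u\|^2_{L^4(B_{4\rho})}\le g_\rho(t)\,E(4\rho)^{1/2},\qquad \sup_{\rho\ge1}\|g_\rho\|_{L^2(0,T)}<\infty .$$
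In $X_\gamma(T)$ this follows from (2.3), with $g_\rho$ constant. In $Y(T)$ it is Ladyzhenskaya's inequality, with
$$g_\rho=C\rho^{-1}\|\nabla u\|_{L^2(B_{4\rho})}+C\rho^{-2}E(4\rho)^{1/2}.$$
Since $\rho^{-2}E(2\rho)^{1/2}$ is bounded, (2.6) becomes an estimate which is linear in the energy:
$$|J_\rho|\le C'(1+g_\rho)\sum_{k\ge2}8^{-k}E(2^k\rho).$$

Suppose that $u(s)\in L^2$. For $R\ge1$ and $0<\theta\le T-s$ define the finite quantity
$$S=\sup_{s\le t\le s+\theta}\ \sup_{\rho\ge1}\ \frac{E(\rho,t)}{\max(1,\rho/R)^\gamma}.$$
Because $\sum 8^{-k}2^{\gamma k}<\infty$, the identity (2.5) gives
$$S\le\|u(s)\|_{L^2}^2+C''\theta^{1/2}S ,$$
where $C''$ is independent of $R$ and $s$. Thus $S\le2\|u(s)\|_{L^2}^2$ if $C''\theta^{1/2}\le\frac12$. Letting $R\to\infty$ and repeating finitely many times, we find $u\in L^\infty(0,T;L^2)$.

The first and third terms of (2.6) are now $O(\rho^{-2})$. The second is at most a constant times $g_\rho\|u\|_{L^2(|x|>\rho)}$, which tends to zero in $L^1(0,T)$ by the Cauchy–Schwarz inequality. So (2.5) yields the global energy identity, and weak–strong uniqueness gives $u=U$. ∎

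## 3. Estimates of vortex dipoles

In this section every vorticity is odd in $x_2$ and nonnegative in $\Pi=\{x_2>0\}$, a property which the evolution preserves. Integrals of the vorticity are taken over $\Pi$. The associated velocity $v$ satisfies
$$\|v\|_{L^\infty}\le C_1\|\omega\|_{L^1(\Pi)}^{1/2}\|\omega\|_{L^\infty}^{1/2},\qquad |v(x)|\le\frac1\pi\int\frac{y_2\,\omega(y)}{|x-y|^2}\,dy\quad(x\in\Pi).\tag{3.1}$$
We also use the identities
$$v_1(x_1,0)=\frac1\pi\int\frac{y_2\,\omega(y)\,dy}{(x_1-y_1)^2+y_2^2},\qquad \int v_1\omega\,dx=\frac12\int_{\mathbb R}v_1(x_1,0)^2\,dx_1 .\tag{3.2}$$
The last one follows by integrating by parts, using $\nabla\cdot v=0$ and $v_2(x_1,0)=0$. It expresses the known monotonicity of the center of vorticity in a half-plane; see [9].

### 3.1 Dipoles of nearly maximal energy

Define
$$\Gamma(\omega)=\int\omega\,dx,\qquad M(\omega)=\int(1+x_2)\,\omega\,dx,$$
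$$H(\omega)=\int_\Pi|v|^2dx=\frac1{4\pi}\iint\log\Big(1+\frac{4x_2y_2}{|x-y|^2}\Big)\omega(x)\,\omega(y)\,dx\,dy .$$
Let $\mathcal A=\{\omega:\ 0\le\omega\le1,\ M(\omega)\le1\}$. The stream function is bounded by $x_2\|v\|_{L^\infty}$, so $H\le C_1\Gamma^{1/2}$ on $\mathcal A$. Therefore $H_*=\sup_{\mathcal A}H$ is finite, and
$$H(\omega)\ge H_*/2\quad\Longrightarrow\quad\Gamma(\omega)\ge\Gamma_0:=(H_*/2C_1)^2 .$$
The *center* $Z$ of a nonzero $\omega\in\mathcal A$ is the unique solution of
$$\int\tanh(x_1-Z)\,\omega\,dx=0 .$$
It depends continuously on $\omega\in L^1$.

The following lemma is an instance of the concentration principle of Lions [10].

**Lemma 3.1.** *For $0<\varepsilon\le\Gamma_0/10$ there are $\eta_\varepsilon\in(0,\frac14]$ and $L_\varepsilon$ such that every $\omega\in\mathcal A$ with $H(\omega)\ge(1-2\eta_\varepsilon)H_*$ satisfies*
$$M(\omega)\ge1-\varepsilon,\qquad\int_{|x_1-Z|>L_\varepsilon}\omega\,dx\le\varepsilon .\tag{3.3}$$

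*Proof.* If $\zeta\in\mathcal A$ and $M(\zeta)=m>0$, then $\zeta(m^{1/3}\,\cdot)\in\mathcal A$. By scaling, $H(\zeta)\le H_*m^{4/3}$.

Divide $\Pi$ into vertical strips $S_k$ of width $l\ge1$, and put $m_k=M(\omega1_{S_k})$. Pairs of points with $|x_1-y_1|\ge l^{1/2}$ contribute at most $l^{-1}$ to $H(\omega)$. Any other pair lies in different strips for a fraction at most $l^{-1/2}$ of the translates of the division. For some translate, therefore,
$$H(\omega)\le\sum_kH(\omega1_{S_k})+H_*l^{-1/2}+l^{-1}\le H_*\max_km_k^{1/3}+H_*l^{-1/2}+l^{-1}.$$
If $l$ is large and $\eta_\varepsilon$ is small, one strip has $m_k\ge1-\varepsilon$. The vorticity outside it has mass at most $\varepsilon\le\Gamma_0/10$, and the mass inside is at least $9\Gamma_0/10$. Hence $Z$ is within distance $1$ of this strip, and we take $L_\varepsilon=l+1$. ∎

Apply the lemma first with $\varepsilon_0=\Gamma_0/10$. Since $\omega\le1$ and $\int x_2\omega\le1$, a mass of at least $7\Gamma_0/10$ lies in the rectangle
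$$|x_1-Z|\le L_{\varepsilon_0},\qquad \frac{\Gamma_0}{20L_{\varepsilon_0}}\le x_2\le\frac{10}{\Gamma_0}.$$
By (3.2), $v_1(Z,0)$ is bounded below by a positive constant. Moreover $\|\nabla v\|_{L^4}\le C$, so $v$ is uniformly Hölder continuous. Thus there are absolute constants $b_0,r_0\in(0,1]$ such that
$$v_1\ge b_0\ \text{ on }B_{r_0}((Z,0)),\qquad\int v_1\omega\,dx\ge b:=r_0b_0^2 ,\tag{3.4}$$
whenever $\omega\in\mathcal A$ and $H(\omega)\ge(1-2\eta_{\varepsilon_0})H_*$. We set $c=b/6$.

### 3.2 Bounds on the speed of a dipole

Here the time variable is $s$ and the viscosity is $\mu$.

**Proposition 3.2.** *There are positive absolute constants $\eta\le\frac14$, $\tau$, $L$ and $C_2$ with the following property. Let $v$ be a regular solution with viscosity $0\le\mu\le1$, whose initial vorticity lies in $\mathcal A$ and has $H\ge(1-\eta)H_*$. Let $Z(s)$ be the center of its vorticity. Then, for $0\le s\le s'$ with $\mu s'\le\tau$,*

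1. *$\omega(s)\in\mathcal A$, and (3.4) holds at time $s$;*
2. *$2c(s'-s)-L\le Z(s')-Z(s)\le C_2(s'-s)+L$;*
3. *$|v(x,s)|\le c$ whenever $|x_1-Z(s)|\ge L$.*

The third statement says that the fluid ahead of the dipole moves more slowly than the dipole itself.

*Proof.* Choose $\varepsilon\le\Gamma_0/40$ with $C_1\varepsilon\le b/4$ and $C_1\varepsilon^{1/2}\le c/2$. Put $\eta=\min(\eta_\varepsilon,\eta_{\varepsilon_0})$ and $\tau=\eta H_*/2$.

The evolution preserves the bounds $0\le\omega\le1$ and the impulse $\int x_2\omega$. Furthermore
$$\dot\Gamma=-\mu\int_{\mathbb R}\partial_2\omega(x_1,0)\,dx_1\le0,\qquad\dot H=-2\mu\int\omega^2dx\ge-2\mu ,$$
where $\partial_2\omega(x_1,0)\ge0$. So $\omega(s)\in\mathcal A$ and $H\ge(1-2\eta)H_*$ while $\mu s\le\tau$. At these times (3.3) and (3.4) hold, which proves statement 1. The total decrease of $\Gamma$ equals that of $M$, and so is at most $\varepsilon$.

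For statement 2, let $W\ge8L_\varepsilon/\Gamma_0$ be a large constant. Choose a smooth function $\phi$ with
$$\phi(z)=z\ \text{ for }|z|\le2W,\qquad|\phi|\le3W,\qquad0\le\phi'\le1,\qquad|\phi''|\le C/W .$$
Fix $s_0$ and set $Q(s)=\int\phi(x_1-Z(s_0))\,\omega(x,s)\,dx$. Then
$$\dot Q=\int(\phi'v_1+\mu\phi'')\,\omega\,dx-\mu\int_{\mathbb R}\phi\,\partial_2\omega(x_1,0)\,dx_1 .\tag{3.5}$$
The time integral of the last term is at most $3W\varepsilon$ in absolute value.

Consider times $s\ge s_0$ up to the first at which $|Z(s)-Z(s_0)|=W$. At these times the weight in $Q$ is linear on the strip $|x_1-Z(s)|\le L_\varepsilon$. By (3.3),
$$\big|Q(s)-\Gamma(s)\,(Z(s)-Z(s_0))\big|\le L_\varepsilon+4W\varepsilon,\qquad|Q(s_0)|\le L_\varepsilon+3W\varepsilon .$$
By (3.3) and (3.4), the first integral in (3.5) lies between $b-C_1\varepsilon-C/W$ and $C_1+C/W$. For $W$ large it therefore lies between $b/2$ and $2C_1$. The three errors add up to at most $2L_\varepsilon+10W\varepsilon\le\Gamma_0W/2$, and so
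$$\frac b2(s-s_0)-\frac{\Gamma_0W}2\le\Gamma(s)\,\big(Z(s)-Z(s_0)\big)\le2C_1(s-s_0)+\frac{\Gamma_0W}2 .$$

Since $\Gamma_0\le\Gamma\le1$, the center never retreats by more than $W/2$. It advances by $W$ after a time between $\Gamma_0W/(4C_1)$ and $3W/b$, unless the time interval ends first. Repeating the argument from each such exit time gives
$$\frac b3(s'-s)-\frac32W\le Z(s')-Z(s)\le\frac{4C_1}{\Gamma_0}(s'-s)+W .$$
This is statement 2 for any $L\ge2W$.

For statement 3, split $\omega$ at $|x_1-Z|=L_\varepsilon$ and use (3.1). The outer part induces a velocity of at most $C_1\varepsilon^{1/2}\le c/2$. Where $|x_1-Z|\ge L$, the inner part induces at most $(L-L_\varepsilon)^{-2}$, which is below $c/2$ for $L$ large. ∎

### 3.3 The effect of a distant dipole

Fix $\omega_*\in C_c^\infty(\Pi)$ with
$$0\le\omega_*\le1,\qquad M(\omega_*)<1,\qquad H(\omega_*)>(1-\eta)H_* .$$
To obtain it, truncate and mollify an element of $\mathcal A$ of nearly maximal energy, and multiply by a constant slightly less than $1$. Let its support lie in $|x_1|\le L_*-1$.

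For a large speed $A$ define the length $\ell=A^{\gamma/2-1}\ge1$. Then $A/\ell=A^\beta$ and $A^2\ell^2=A^\gamma$. We measure the growth of a solution by
$$N_t(u)=\sup_{0\le t'\le t}\max\Big\{\sup_x\frac{|u(x,t')|}{\langle x\rangle},\ \sup_{\rho\ge1}\frac{E(\rho,t')}{\rho^\gamma}\Big\}.$$

**Proposition 3.3.** *Let $\bar U$ be the regular solution of (2.1) with initial vorticity $0\le\bar\omega_0\in C_c^\infty(\Pi)$. Let $0<t_*\le1$ and $\nu t_*\le\tau$. For each large $A$ there is $d\ge ct_*A^\beta$ such that the regular solution $U^A$ with initial vorticity*
$$\bar\omega_0(x)+A^\beta\,\omega_*\big(x/\ell+(d,0)\big)$$
*has the following properties.*

1. *$|U^A(\cdot,t_*)|\ge b_0A$ on $B_{r_0}$.*
2. *For every $t<t_*$, $U^A\to\bar U$ locally uniformly on $\mathbb R^2\times[0,t]$ as $A\to\infty$, and*
$$\limsup_{A\to\infty}N_t(U^A)\le\max\big\{N_t(\bar U),\ C_3(t_*-t)^{-3}\big\},\tag{3.6}$$
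*where $C_3$ is an absolute constant.*

*Proof.* Write $U^A(x,t)=A\,v(x/\ell,A^\beta t)$. Then $v$ is a solution with viscosity $\mu=\nu/(A\ell)$. The time $t_*$ corresponds to $s_*=A^\beta t_*$, and $\mu s_*=\nu t_*/\ell^2\le\tau$. The initial vorticity of $v$ is
$$A^{-\beta}\bar\omega_0(\ell x)+\omega_*(x+(d,0)).$$
Take $cs_*\le d\le(C_2+1)s_*$. For large $A$ the two terms have disjoint supports, and the first is small both in $L^\infty$ and in $M$. The sum therefore belongs to $\mathcal A$. Its energy is at least $H(\omega_*)$, since the kernel in $H$ is positive. So Proposition 3.2 applies on $[0,s_*]$. As in the proof of Lemma 3.1, $|Z(0)+d|\le L_*$.

*Choice of $d$.* By Proposition 3.2(2), for large $A$ we have $Z(s_*)>0$ when $d=cs_*$, and $Z(s_*)<0$ when $d=(C_2+1)s_*$. By continuous dependence there is an intermediate $d$ with $Z(s_*)=0$. Statement 1 now follows from (3.4), as $\ell\ge1$.

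*Vorticity ahead of the dipole.* Write the vorticity of $v$ as $\omega^{\rm old}+\omega^{\rm new}$. Each part solves $\partial_s\omega+v\cdot\nabla\omega=\mu\Delta\omega$ with the full velocity $v$, and their initial values are the two terms displayed above. Both parts are nonnegative in $\Pi$, and their $L^1$ and $L^\infty$ norms do not increase. Put
$$m(s)=2L+2L_*-2c(s_*-s).$$
Proposition 3.2(2) gives $m(s)\ge Z(s)+L+2L_*$. Hence in the region $x_1>m(s)$ we have $|v|\le c$, and $\omega^{\rm new}$ vanishes there initially.

In that region $f=e^{m(s)-x_1}$ satisfies
$$\partial_sf+v\cdot\nabla f-\mu\Delta f=(2c-v_1-\mu)f\ge0$$
once $\mu\le c$. On $x_1=m(s)$ we have $\omega^{\rm new}\le1=f$, and on $x_2=0$ we have $\omega^{\rm new}=0$. The maximum principle, or the method of characteristics if $\mu=0$, gives
$$0\le\omega^{\rm new}(x,s)\le e^{m(s)-x_1}\qquad(x\in\Pi,\ 0\le s\le s_*).\tag{3.7}$$

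*Bounds up to time $t$.* Return to the original variables, and put $\sigma=c(t_*-t)\le1$. On the time interval $[0,t]$, (3.7) bounds the new vorticity in $x_1\ge-\sigma A$ by $CA^\beta e^{-\sigma A^\beta}$. Its total mass is at most $A\ell$. By the first estimate in (3.1), this portion induces a velocity which tends to zero uniformly.

The rest of the new vorticity has impulse at most $A\ell^2$. By the second estimate in (3.1), its velocity in $B_{\sigma A/2}$ is at most
$$\frac{CA\ell^2}{(\sigma A)^2}=C\sigma^{-2}A^{\gamma-3},$$
which also tends to zero.

The old vorticity is bounded in $L^1\cap L^\infty$ independently of $A$, so its velocity is bounded in $L^4\cap L^\infty$. Thus there is a constant $\bar C$, depending on $\bar\omega_0$, such that for large $A$
$$|U^A|+|\omega^A|\le\bar C\ \text{ on }B_{\sigma A/2},\qquad E^A(\rho)\le\bar C\rho+o(1)\rho^2\quad(1\le\rho\le\sigma A/2).\tag{3.8}$$

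Since the rescaled vorticity lies in $\mathcal A$, we have everywhere
$$|U^A|\le C_1A,\qquad|\omega^A|\le A^\beta,\qquad\|U^A\|_{L^2}^2\le2H_*A^\gamma .$$
For $|x|,\rho\ge\sigma A/2$ the ratios $|U^A|/\langle x\rangle$, $|\omega^A|/\langle x\rangle^\beta$ and $E^A(\rho)/\rho^\gamma$ are therefore at most $C\sigma^{-3}$.

It follows that the $U^A$ lie in $X_\gamma(t)$ with a common constant. The estimates on the new velocity also show that $U^A(0)\to\bar U(0)$ locally uniformly. Proposition 2.4 then gives the asserted convergence.

To prove (3.6), choose $\rho_1$ so that, by (3.8), both ratios in $N_t(U^A)$ are at most $1$ at radii between $\rho_1$ and $\sigma A/2$. At radii below $\rho_1$ they converge uniformly to those of $\bar U$. At radii above $\sigma A/2$ they are at most $C\sigma^{-3}$. ∎

### 3.4 Limits on global existence

**Theorem 3.4.** *Let $\nu\ge0$, $2\le\gamma<3$ and $T_*>0$. There are a divergence-free $u_0\in C^\infty(\mathbb R^2)$ with $\mathcal E,\mathcal W<\infty$, and a solution $u$ of (2.1) on $[0,T_*)$, with the following properties.*

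1. *The solution is smooth in $x$, and belongs to $X_\gamma(T)$ for every $T<T_*$.*
2. *There are $r>0$ and $t_j\uparrow T_*$ such that $\inf_{B_r}|u(\cdot,t_j)|\to\infty$.*
3. *Every solution in $X_\gamma(T)$ with initial value $u_0$ agrees with $u$ for $t<\min(T,T_*)$. If $\nu>0$ and $\gamma=2$, so does every solution in $Y(T)$.*

*In particular neither class contains a solution with initial value $u_0$ when $T\ge T_*$.*

No symmetry is assumed of the solutions in statement 3.

**Corollary 3.5.** *Let $\nu>0$ and $\varepsilon>0$. There is a smooth divergence-free $u_0$ with*
$$\sup_{\rho>0}\frac1{\rho^2}\int_{B_\rho}|u_0|^2\,dx\le\varepsilon$$
*for which the planar Navier–Stokes equations have no global solution in Basson's class.*

*Proof of Theorem 3.4 and Corollary 3.5.* The scaling
$$u\mapsto\kappa\,u(\kappa x,\kappa^2t)\tag{3.9}$$
preserves the equations and both classes. It therefore suffices to treat one value $T_*\le1$ with $\nu T_*\le\tau$. Put $t_j=(1-2^{-j})T_*$, and enumerate the rational numbers in $(0,T_*)$ as $q_1,q_2,\dots$.

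We define regular solutions $U_j$ inductively, starting from $U_0=0$. Once $U_i$ has been defined, $i\ge1$, let $\delta_i$ be a number for which Proposition 2.4 holds with $U=U_i$, $K=i$, $\varepsilon=1/i$ and each $T\in\{q_1,\dots,q_i\}$.

Obtain $U_j$ from Proposition 3.3 with $\bar U=U_{j-1}$ and $t_*=t_j$. Take $A=A_j\ge j$ so large that
$$|U_j-U_{j-1}|\le2^{-j}\quad\text{on }B_j\times[0,t_{j-1}],\tag{3.10}$$
$$N_{t_i}(U_j)\le\max\big\{N_{t_i}(U_{j-1}),\,C_3(t_{i+1}-t_i)^{-3}\big\}+2^{-j}\qquad(1\le i<j),\tag{3.11}$$
$$\|U_j(0)-U_{j-1}(0)\|_{L^2(B_{1/\delta_i})}\le2^{-j}\delta_i\qquad(1\le i<j).\tag{3.12}$$
The added vorticity is at most $A_j^\beta$. For large $A_j$ it is supported in $|x|\ge cT_*A_j/4$, away from the earlier dipoles. Hence $|\omega_j(x,0)|\le C\langle x\rangle^\beta$, with $C$ independent of $j$.

By (3.10), $U_j$ converges locally uniformly on $\mathbb R^2\times[0,T_*)$ to a field $u$. Its initial value $u_0$ is smooth, since it is divergence-free and its vorticity is a locally finite sum of smooth functions.

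By (3.11), $\sup_jN_{t_i}(U_j)<\infty$ for each $i$. The estimate (2.4) with $R=1$ then bounds $\langle x\rangle^{-\beta}|\omega_j|$ on $[0,t_i]$, uniformly in $j$. By Lemma 2.2, $u$ is a solution in $X_\gamma(t_i)$. In particular $\mathcal E$ and $\mathcal W$ are finite.

Smoothness in $x$ follows from the usual local bootstrap, since $u$ and $\omega$ are locally bounded. For $\nu>0$ one alternates interior estimates for the vorticity equation and for the div–curl system. For $\nu=0$ the velocity is locally log-Lipschitz and of linear growth. Its flow $\Phi_t$ is therefore globally defined and locally Hölder continuous, as is the inverse, and it is the limit of the flows of the $U_j$. So $\omega=\omega_0\circ\Phi_t^{-1}$, and one alternates Schauder estimates with the regularity of the flow. This proves statement 1.

By Proposition 3.3(1) and (3.10),
$$|u(\cdot,t_j)|\ge b_0A_j-1\qquad\text{on }B_{r_0},$$
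which is statement 2.

Let $\tilde u$ be a solution in either class on $[0,T]$, with initial value $u_0$ and constant $K$. Summing (3.12) over $j>i$ gives
$$\|u_0-U_i(0)\|_{L^2(B_{1/\delta_i})}\le\delta_i .$$
If $q_k\le T$ and $i\ge\max(K,k)$, the choice of $\delta_i$ implies
$$\|\tilde u-U_i\|_{L^2(B_i\times(0,q_k))}\le1/i .$$
Letting $i\to\infty$ and using weak continuity, we obtain $\tilde u=u$ on $[0,q_k]$. This proves statement 3. If $T\ge T_*$, then statement 2 contradicts the bound $E(1,t_j)\le K$.

Finally let $\gamma=2$. Since $u_0$ is locally bounded, $\sup_{\rho>0}\rho^{-2}E(\rho,0)$ is finite. The scaling (3.9) multiplies it by $\kappa^2$, and the corollary follows on taking $\kappa$ small. ∎

## 4. Conclusions

Theorems 2.3 and 3.4 locate the threshold for global existence on the line $\gamma+2\beta=4$, for all $2\le\gamma<3$ and all $\nu\ge0$. The line has a simple dimensional interpretation. A dipole with energy $\mathcal E\rho^\gamma$ and vorticity $\mathcal W\rho^\beta$ moves at a speed of order $\mathcal E^{1/4}\mathcal W^{1/2}\rho^{(\gamma+2\beta)/4}$. Exactly on the line, the time it needs to cover the distance $\rho$ is independent of $\rho$.

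The product $T_*\mathcal E^{1/4}\mathcal W^{1/2}$ is invariant under (3.9). The rescalings of our example therefore attain the lower bound (1.3), up to a fixed factor.

Viscosity does not move the threshold in this range. The dipoles have size $\rho^{\gamma/2-1}$, so their diffusion time is bounded below when $\gamma\ge2$. Basson's class is the endpoint, at which the travel time and the diffusion time are comparable. This is why Proposition 3.2 is needed on the whole interval $\mu s\le\tau$.

The solution of Theorem 3.4 has no continuation with locally bounded energy, whatever is allowed at infinity. We do not exclude other solutions with the same data which leave both $X_\gamma$ and $Y$ before the time $T_*$. Nor do we assert uniqueness for the general data of Theorem 2.3. For $\gamma\ge3$ the integral (2.2) may diverge, and the problem requires a different normalization of the pressure.
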